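# An elementary proof of Pan's finite generation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan proved that an open manifold with nonnegative Ricci curvature has finitely generated fundamental group if all tangent cones at infinity of its universal cover are metric cones whose maximal Euclidean factors have the same dimension. We give a short proof that uses only Gromov–Hausdorff compactness and averaging over compact groups of orthogonal matrices. It needs no reduction to abelian groups, no stability theorem for group actions, and no harmonic functions.

## 1. Introduction

Call a pointed proper geodesic space $(X,x)$ **$k$-Euclidean at infinity** if every sequence $r_i\to\infty$ has a subsequence along which $(r_i^{-1}X,x)$ converges, in the pointed Gromov–Hausdorff sense, to a proper space of the form
$$(\mathbb R^k\times C(Z),(0,z)),\qquad \operatorname{diam}Z<\pi .$$
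Here $C(Z)$ is the metric cone over $Z$, with vertex $z$. It may depend on the subsequence, and it may be a point.

For a complete manifold with $\mathrm{Ric}\ge0$, convergent subsequences exist by Gromov's precompactness theorem. The definition is then Pan's formulation of the condition that every tangent cone at infinity is a metric cone whose maximal Euclidean factor has dimension $k$. (Maximality is equivalent to $\operatorname{diam}Z<\pi$ by the splitting theorem [CC].)

**Theorem 1** (Pan [P1, Theorem A]). *Let $M$ be a complete open manifold with $\mathrm{Ric}\ge0$. If its Riemannian universal cover is $k$-Euclidean at infinity for some $k$, then $\pi_1(M)$ is finitely generated.*

Milnor [Mi] conjectured that no hypothesis on the cover is needed. This was disproved by Bruè, Naber and Semola [BNS], and recently in dimensions four and five by Wu and Yan [WY].

### Previous proofs

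I know of two proofs of Theorem 1. Both begin with Wilking's reduction to abelian fundamental groups [W], which rests on Gromov's polynomial growth theorem.

* Pan [P1] proves a stability theorem for compact group actions, using results of Grove–Karcher and Mazur–Rong–Wang. He derives gap lemmas and runs two critical rescaling arguments, each inside an induction. He develops the method further in [P3].
* H. Huang [H1] gives a more concise proof of a more general, "almost $k$-polar" theorem. It uses the Cheeger–Colding theory of harmonic almost splitting maps, the transformation theorem for those maps [CJN, HH], a covering lemma, and a lemma on nilpotent groups of Euclidean isometries.

The preprint [Ch] announces finite generation without the constancy of $k$. However, its passage from (2.4) to (2.5) assumes that pointed Gromov–Hausdorff closeness of an orbit to a subspace survives blow-down, which fails for a very large circle. The later paper [H2] lists even the case of Euclidean volume growth as open.

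### What is new

We prove the following statement directly. Theorem 1 follows from it in a few lines.

**Theorem 2.** *Let $(X,x)$ be $k$-Euclidean at infinity, and let $\Gamma$ be any closed subgroup of $\operatorname{Isom}(X)$. There is an integer $l$ with the following property. In every equivariant limit*
$$(r_i^{-1}X,x,\Gamma)\longrightarrow(\mathbb R^k\times C(Z),(0,z),H),\qquad r_i\to\infty,$$
*the $H$-orbit of $(0,z)$ is $V\times\{z\}$ for an $l$-dimensional linear subspace $V\subset\mathbb R^k$.*

Pan proved this for abelian deck groups of manifolds with $\mathrm{Ric}\ge0$, and noted an extension to nilpotent actions [P1]. Theorem 2 has no algebraic hypothesis and no curvature hypothesis.

Two things make the proof short.

1. We never compare the limit groups with one another. We follow only two integers: the dimension of the space fixed by the linear parts, and the dimension of the span of the orbit.
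2. An averaging argument shows that an orbit cannot lie on one side of a hyperplane through the origin unless it lies in that hyperplane. This replaces commutativity, and with it Wilking's reduction.

Sections 2–5 contain the whole proof. They quote only the basic properties of equivariant Gromov–Hausdorff convergence, which both earlier proofs also use. Section 6 is not needed for Theorem 1. It recovers Pan's equivariant stability theorem [P1, Theorem B] and extends it to arbitrary groups. We do not treat the perturbative hypotheses of [P3, H1].

**Borrowed ideas.** Restricting the action to the Euclidean factor, and deducing finite generation from limit orbits, are Pan's ideas [P1, P2]. Lemma 4 is a form of his critical rescaling argument. A related abstract principle appears in [H2], and the underlying fact about limit sets is classical in dynamics [Co]. Huang counts Euclidean factors of the quotient in [H1], and uses the span of the orbit for a special class of abelian actions in [H2].

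## 2. Reduction to Euclidean space

Consider triples $P=(Y,y,H)$, where $(Y,y)$ is a pointed proper geodesic space and $H\subset\operatorname{Isom}(Y)$ is a closed subgroup. For $t>0$ put $tP=(tY,y,H)$. We use these standard facts about pointed equivariant Gromov–Hausdorff convergence [F], [FY, §3].

* **(F1)** Convergence of isomorphism classes of triples is induced by a metric $\rho$, and $(t,P)\mapsto tP$ is continuous.
* **(F2)** If $(Y_i,y_i)$ converges, then a subsequence of $(Y_i,y_i,H_i)$ converges.
* **(F3)** If $(Y_i,y_i,H_i)\to(Y,y,H)$, then every $h\in H$ is a limit of elements $h_i\in H_i$. Every sequence $h_i\in H_i$ with $d(h_iy_i,y_i)$ bounded subconverges to an element of $H$. Here $h_i\to h$ means that $h_ip_i\to hp$ whenever $p_i\to p$.

Fix $(X,x,\Gamma)$ as in Theorem 2. Put $P_r=(r^{-1}X,x,\Gamma)$, and let $\Omega$ be the set of limit points of $P_r$ as $r\to\infty$. It is nonempty and invariant under rescaling. A diagonal argument shows that it is compact.

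Let $(Y,y,H)\in\Omega$, and put $E=\mathbb R^k\times\{z\}\subset Y$. We claim that
$$\text{every line through }y\text{ lies in }E,\text{ and every isometry of }Y\text{ preserves }E. \tag{1}$$
Geodesics are understood to be minimizing. Since $\operatorname{diam}Z<\pi$, no nonconstant geodesic of $C(Z)$ has $z$ as an interior point. A geodesic in a product projects to constant speed geodesics in the factors. So a geodesic of $Y$ with an interior point in $E$ lies in $E$, which gives the first assertion.

For the second, let $h$ be an isometry and let $p\in E$ with $hp\neq y$. Since $Y$ is a cone with vertex $p$, there is a ray from $p$ through $h^{-1}y$. Its image under $h$ has $y$ as an interior point, so $hp\in E$. Applying this to $h^{-1}$ as well proves (1).

Choose an isometry $\iota:\mathbb R^k\to E$ with $\iota(0)=y$, and call
$$G=\{\iota^{-1}h\iota : h\in H\}\subset\operatorname{Isom}(\mathbb R^k)$$
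a **model** of $(Y,y,H)$. It is unique up to conjugation by $O(k)$. It is closed, because the sets $\{h\in H: d(hy,y)\le R\}$ are compact. Let $\mathcal G$ be the set of all models of all elements of $\Omega$.

Write $(A,b)$ for the isometry $v\mapsto Av+b$, so that the orbit $G0$ is the set of translation parts of $G$. If $G$ is a model of $P$, then
$$tG:=\{(A,tb):(A,b)\in G\}$$
is a model of $tP$. Write $G_i\to G$ if every element of $G$ is a limit of elements $g_i\in G_i$, and every accumulation point of any sequence $g_i\in G_i$ lies in $G$.

**Lemma 3.** *If $P_i\to P$ in $\Omega$ and $G_i$ is a model of $P_i$, then a subsequence of $G_i$ converges to a model of $P$. In particular, every sequence in $\mathcal G$ subconverges in $\mathcal G$.*

*Proof.* By Arzelà–Ascoli, the maps $\iota_i$ defining $G_i$ subconverge to an isometric embedding $\iota:\mathbb R^k\to Y$ with $\iota(0)=y$. Its image lies in $E$ by (1). It equals $E$ because $E$ also has dimension $k$.

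Suppose $h_i\to h$, and put $g_i=\iota_i^{-1}h_i\iota_i$ and $g=\iota^{-1}h\iota$. For each $v\in\mathbb R^k$,
$$|g_iv-gv|=d(h_i\iota_iv,\ \iota_igv)\longrightarrow d(h\iota v,\ \iota gv)=0 .$$
So $g_i\to g$, and the lemma follows from (F3). ∎

## 3. A criterion for constancy

**Lemma 4.** *Let $q:\mathcal G\to\{0,1,2,\dots\}$ be invariant under rescaling and under conjugation by $O(k)$. Suppose that:*

**(a)** *if $G_i\to G$ in $\mathcal G$, then $q(G)\le\liminf q(G_i)$;*

**(b)** *for every sequence $G_i$ in $\mathcal G$ there are $t_i\in(0,1]$ such that every subsequential limit $G$ of $t_iG_i$ satisfies $q(G)\ge\min_i q(G_i)$.*

*Then $q$ is constant.*

*Proof.* Regard $q$ also as a function on $\Omega$. Let $m$ be its minimum and put $S=\{P\in\Omega:q(P)=m\}$. This set is invariant under rescaling. It is compact by (a) and Lemma 3.

Suppose $S\ne\Omega$, and let $0<\varepsilon<\max_{P\in\Omega}\rho(P,S)$. We first find $Q\in\Omega$ such that
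$$Q\notin S\qquad\text{and}\qquad \rho(tQ,S)\le\varepsilon\quad\text{for all }t\in(0,1]. \tag{2}$$

The continuous function $f(r)=\rho(P_r,S)$ has $\liminf f=0$ and $\limsup f>\varepsilon$ as $r\to\infty$. Choose $R_i\to\infty$ with $f(R_i)\to0$. For large $i$, let $r_i$ be the largest $r\le R_i$ with $f(r)=\varepsilon$. Then $r_i\to\infty$, and $f\le\varepsilon$ on $[r_i,R_i]$.

Pass to a subsequence so that $P_{r_i}\to Q$ and $r_i/R_i\to\tau\in[0,1]$. We have $\rho(Q,S)=\varepsilon$, so $Q\notin S$. If $\tau>0$, then $\tau Q=\lim P_{R_i}\in S$, contradicting the invariance of $S$. So $\tau=0$. For each $t\in(0,1]$ we therefore have $r_i/t\in[r_i,R_i]$ for large $i$. Since $P_{r_i/t}\to tQ$, this proves (2).

Now take $Q_j$ satisfying (2) for a sequence $\varepsilon_j\to0$, and let $G_j$ be a model of $Q_j$. Then $q(G_j)\ge m+1$. Take $t_j$ from (b). By (2), $t_jQ_j$ subconverges to a point of $S$. By Lemma 3, $t_jG_j$ subconverges to a group $G$ with $q(G)=m$. This contradicts (b). ∎

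## 4. Proof of Theorem 2

For $G\in\mathcal G$ we use the following notation.

* $L(G)\subset O(k)$ is the closure of the group of linear parts of $G$.
* $F(G)\subset\mathbb R^k$ is the space of vectors fixed by $L(G)$.
* $V(G)$ is the linear span of the orbit $G0$.

None of these changes under rescaling. Averages over compact groups are taken with respect to Haar probability measure.

A **blow-up** of $G$ is a limit $G'\in\mathcal G$ of $s_iG$ with $s_i\to\infty$. One exists by Lemma 3.

### Step 1. The dimension of $F(G)$ is constant on $\mathcal G$.

We apply Lemma 4 to $q(G)=\dim F(G)^\perp$.

The space $F(G)^\perp$ is spanned by the vectors $Av-v$ with $(A,b)\in G$ and $v\in\mathbb R^k$. Choose a basis of such vectors. If $G_i\to G$, the basis is a limit of vectors of the same form for $G_i$, and these are linearly independent for large $i$. This gives (a).

For (b), let $v\in F(G)^\perp$ be a unit vector. Its average over $L(G)$ lies in $F(G)\cap F(G)^\perp=\{0\}$. So some $A\in L(G)$ has $\langle Av,v\rangle\le0$, and hence some $(A,b)\in G$ has $|Av-v|>1$. By compactness of the unit sphere, finitely many elements of $G$ suffice for all such $v$. Thus, for small $t>0$,
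$$\text{for each unit }v\in F(G)^\perp\text{ there is }(A,b)\in tG\text{ with }|b|\le1\text{ and }|Av-v|\ge1. \tag{3}$$

Given a sequence $G_i$, choose $t_i\le1$ so that (3) holds for $G_i$. Suppose $t_iG_i\to G$ along a subsequence. We may assume that the spaces $F(G_i)^\perp$ have a common dimension and converge to a subspace $W$. Passing to the limit in (3), every unit vector of $W$ is moved by a linear part of $G$. So $W\cap F(G)=\{0\}$, and $q(G)\ge\dim W\ge\min_iq(G_i)$. This gives (b).

### Step 2. If $G\in\mathcal G$ and $\langle w,b\rangle\le0$ for all $b\in G0$, then $w\perp V(G)$.

Let $K=G\cap O(k)$ be the stabilizer of $0$, and let $G'=\lim s_iG$ be a blow-up. Each $(A,b)\in G'$ is a limit of elements $(A_i,s_ib_i)$ with $(A_i,b_i)\in G$. Then $b_i\to0$, so $(A,0)\in G$. Therefore
$$L(G')\subset K\subset L(G). \tag{4}$$
It follows that $F(G)\subset\operatorname{Fix}(K)\subset F(G')$. By Step 1 the three spaces are equal.

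So the average $\bar w=\int_KAw\,dA$ is fixed by every linear part of $G$. Consequently $\chi(g)=\langle\bar w,g0\rangle$ is a homomorphism $G\to\mathbb R$. On the other hand,
$$\chi(g)=\int_K\langle w,A^{-1}g0\rangle\,dA ,$$
and the integrand is nonpositive because $A^{-1}g0\in G0$. A homomorphism to $\mathbb R$ with no positive values is zero. Hence the continuous integrand vanishes identically. Taking $A=I$ gives $\langle w,g0\rangle=0$ for every $g\in G$.

### Step 3. The dimension of $V(G)$ is constant on $\mathcal G$.

Consider the Dirichlet cell
$$D(G)=\{w\in V(G):\ 2\langle w,b\rangle\le|b|^2\text{ for all }b\in G0\}.$$
It consists of the points of $V(G)$ for which $0$ is a nearest point of $G0$. The orbit $G0$ is closed, and its affine hull $V(G)$ is $G$-invariant. Hence
$$V(G)=G\cdot D(G). \tag{5}$$

The cell is bounded. Otherwise take $w_i\in D(G)$ with $|w_i|\to\infty$. A limit of $w_i/|w_i|$ is a unit vector $w\in V(G)$ with $\langle w,b\rangle\le0$ for all $b\in G0$, contrary to Step 2.

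Now apply Lemma 4 to $q(G)=\dim V(G)$. Condition (a) holds as in Step 1, using a basis of orbit points. For (b), the boundedness of $D(G_i)$ and (5) let us choose $t_i\le1$ so that the orbit $(t_iG_i)0$ is $1/i$-dense in $V(G_i)$. If $t_iG_i\to G$ and $V(G_i)\to W$ along a subsequence, then $W\subset G0$. So $q(G)\ge\dim W\ge\min_iq(G_i)$.

### Step 4. $G0=V(G)$ for every $G\in\mathcal G$.

Let $G'=\lim s_iG$ be a blow-up. Clearly $V(G')\subset V(G)$, so the two spaces are equal by Step 3.

Let $w\in D(G)$. Each $b\in G'0$ is a limit of points $s_ib_i$ with $b_i\in G0$, and
$$2\langle w,s_ib_i\rangle\le s_i|b_i|^2=\frac{|s_ib_i|^2}{s_i}\longrightarrow0 .$$
Thus $\langle w,b\rangle\le0$ for all $b\in G'0$. Step 2, applied to $G'$, gives $w\perp V(G')=V(G)$, so $w=0$. Hence $D(G)=\{0\}$, and (5) gives $G0=V(G)$.

Steps 3 and 4 prove Theorem 2. ∎

## 5. Proof of Theorem 1

Let $\Gamma=\pi_1(M)$ act on the universal cover $(X,x)$, and put $|\gamma|=d(\gamma x,x)$. For each $R$, only finitely many $\gamma$ have $|\gamma|\le R$. Call $\gamma$ *indecomposable* if it is not a product $\alpha\beta$ with $|\alpha|,|\beta|<|\gamma|$. By induction on $|\gamma|$, the indecomposable elements generate $\Gamma$.

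Suppose there are infinitely many of them. Choose indecomposable $\gamma_i$ with $r_i=|\gamma_i|\to\infty$. After passing to a subsequence, $P_{r_i}\to(Y,y,H)$ and $\gamma_i\to h\in H$, with $d(hy,y)=1$.

By Theorem 2 the orbit $Hy$ contains a midpoint $ay$ of $y$ and $hy$, where $a\in H$. Choose $\alpha_i\in\Gamma$ converging to $a$. Then
$$\frac{|\alpha_i|}{r_i}\to\frac12,\qquad \frac{|\alpha_i^{-1}\gamma_i|}{r_i}=\frac{d(\gamma_ix,\alpha_ix)}{r_i}\to\frac12 .$$
So $\gamma_i=\alpha_i\cdot(\alpha_i^{-1}\gamma_i)$ is decomposable for large $i$, a contradiction. ∎

**Remark.** The cone structure was used only to obtain (1). The proof therefore also covers the weaker hypothesis noted at the end of [P1]: every tangent cone at infinity is $(\mathbb R^k\times N,(0,z))$, where $N$ contains no line and every isometry of $N$ fixes $z$. Indeed, every line then lies in a slice $\mathbb R^k\times\{n\}$. An isometry thus permutes the slices and induces an isometry of $N$, so (1) holds.

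## 6. Complement: the limit action is unique

**Theorem 5.** *In the setting of Theorem 2, there is a closed subgroup $K\subset O(l)\times O(k-l)$ such that every $G\in\mathcal G$ is conjugate by $O(k)$ to*
$$K\ltimes\mathbb R^l=\{(A,b):A\in K,\ b\in\mathbb R^l\times\{0\}\}.$$

If $\Gamma$ is abelian, then so is $G$ by (F3), and the product is direct. This case contains [P1, Theorem B].

We use one classical result, due to Montgomery and Zippin [MZ]: *a compact subgroup $K$ of a Lie group has a neighborhood $U$ such that every closed subgroup contained in $U$ is conjugate to a subgroup of $K$.*

*Proof.* Step 1 applies word for word to the action of the linear parts on $(\mathbb R^k)^{\otimes m}$. So, for each $m$, the dimension of the space of $L(G)$-fixed tensors is constant on $\mathcal G$. We deduce that
$$G_1,G_2\in\mathcal G,\quad L(G_1)\subset L(G_2)\quad\Longrightarrow\quad L(G_1)=L(G_2). \tag{6}$$
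Indeed, the two groups have the same fixed tensors. The orthogonal projections $\int_{L(G_j)}A^{\otimes m}\,dA$ onto these tensors therefore agree. So the two Haar measures give the same integral to every polynomial in the matrix entries. By Stone–Weierstrass the measures are equal, and hence so are their supports.

By (4) and (6), $L(G)$ is the stabilizer of $0$ in $G$. Together with Step 4, this gives
$$G=L(G)\ltimes V(G)\qquad\text{for every }G\in\mathcal G .$$
In particular $tG=G$ for all $t>0$.

Now let $G_i\to G$ in $\mathcal G$. By Step 3, $V(G_i)\to V:=V(G)$. After conjugating $G_i$ by orthogonal maps tending to the identity, we may assume $V(G_i)=V$. Then $L(G_i)$ and $L(G)$ lie in $O(V)\times O(V^\perp)$. Since $L(G_i)\subset G_i$, every neighborhood of $L(G)$ contains $L(G_i)$ for large $i$.

By [MZ], an element of $O(V)\times O(V^\perp)$ conjugates $L(G_i)$ into $L(G)$, and by (6) onto it. So $G_i$ is $O(k)$-conjugate to $G$ for all large $i$.

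The indicator function of any one $O(k)$-conjugacy class in $\mathcal G$ therefore satisfies the hypotheses of Lemma 4, with $t_i=1$. It is constant, so there is only one class. ∎
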